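# Sharp Wasserstein and discrepancy asymptotics for random subsequences of $\{n\alpha\}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the expected $p$-Wasserstein distance between Lebesgue measure and the empirical measure of the walk $S_j\alpha \bmod 1$. The answer is given by the continued fraction of $\alpha$ and is uniform in $1\le p\le\infty$. It closes the gap in the critical case of a theorem of Wu and Zhu and extends that theorem to the discrepancy. We also obtain the exact critical constant for finite $p$, functional limit theorems in the whole subcritical range, and the almost sure order of the discrepancy for centred finite-variance steps and badly approximable $\alpha$.

## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d., non-constant and integer-valued, with characteristic function $\varphi$ and partial sums $S_j$. For irrational $\alpha$ put $Y_j=S_j\alpha\in\mathbb T=\mathbb R/\mathbb Z$ and $\mu_n=\frac1n\sum_{j=1}^n\delta_{Y_j}$. Let $W_p(n)$ be the $p$-Wasserstein distance from $\mu_n$ to Lebesgue measure. The discrepancy of $Y_1,\dots,Y_n$ is $D_n=2W_\infty(n)$.

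Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. For $0<\beta\le2$ and $\gamma\ge1$, consider the hypotheses

$$|1-\varphi(t)|\asymp|t|^\beta\quad\text{near }0,\tag{H}$$
$$0<\liminf_{q\to\infty}q^\gamma\|q\alpha\|<\infty.\tag{D}$$

**We assume (H) throughout.** We also assume that the support of $X_1$ has greatest common divisor $1$ and that $0<\alpha<1/2$. This loses nothing: replacing $(X_j,\alpha)$ by $(X_j/d,\pm d\alpha \bmod 1)$ preserves $W_p(n)$, (H) and (D).

### Previous results

Under (H) and (D), Wu and Zhu [WZ, Theorem 1.4] proved the following for $p<\infty$.

- If $\beta\gamma<2$, then $\mathbb EW_p(n)\asymp n^{-1/2}$.
- If $\beta\gamma=2$, then $n^{-1/2}\lesssim\mathbb EW_p(n)\lesssim n^{-1/2}(\log n)^{1-1/\max(p,2)}$.
- If $\beta\gamma>2$, then $0<\limsup n^{1/(\beta\gamma)}\mathbb EW_p(n)<\infty$.

They closed the critical gap for $\beta=2$, $\gamma=1$, $p\le2$, where the order is $\sqrt{\log n/n}$. For $\beta=2$ and quadratic irrational $\alpha$, Borda [Bo] then proved $\mathbb EW_2(n)^2\sim c_1(\alpha)\log n/(n\,\mathbb EX_1^2)$ with explicit $c_1(\alpha)$, together with variance asymptotics.

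For the discrepancy with $\beta\gamma\le2$, Berkes and Borda [BB1] proved, under further conditions on $\varphi$, that
$$D_n=O\big(\sqrt{\log\log n/n}\,(\log n)^s\big)\quad\text{a.s.},$$
where $s=1$ for $\beta<2$ and $s=2$ for $\beta=2$. They asked whether the factor $\log n$ can be dropped for heavy-tailed steps. For $\beta=2$, $\gamma=1$, the best almost sure lower bound was $\Omega(\sqrt{\log n/n})$ [WZ].

A functional central limit theorem (CLT) and law of the iterated logarithm (LIL) are known for $\beta\gamma<1$ [BB2]. Their extension to $\beta\gamma<2$ is stated as open in [Bo, §2.5]. Limit theorems for a single test function are in [BB3].

### New results

Let $1=q_0<q_1<\cdots$ be the convergent denominators of $\alpha$. Put $\theta_k=\|q_k\alpha\|$ and
$$\lambda_m=\varphi(-2\pi m\alpha),\quad v(m)=1-|\lambda_m|^2,\quad v_k=v(q_k),\quad \omega_m=\frac{v(m)}{4\pi^2m^2|1-\lambda_m|^2}.$$
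Define sequences depending on $n$ by
$$a_k=\frac1{q_k}\min\Big\{1,\sqrt{q_{k+1}^\beta/n}\Big\},\qquad \bar b_k=\frac{1+\sqrt{nv_k}}{nq_k\theta_k^\beta},\qquad b_k=\min\{1/q_k,\bar b_k\}.$$
For a nonnegative sequence $x$ and $1\le p\le\infty$, let
$$K_p(x)=\sup\Big\{\sum t_kx_k:\ 0\le t_k\le1,\ \sum t_k^2\le p\Big\}.$$
Thus $\|x\|_2\le K_p(x)\le\sqrt p\,\|x\|_2$ and $K_\infty(x)=\|x\|_1$. Finally, consider the condition
$$1-|\varphi(t)|^2\asymp|t|^\beta\quad\text{near }0.\tag{S}$$
It follows from (H) if $X_1$ is symmetric, and **whenever $\beta\ne1$** (Lemma 8).

**Theorem 1.** The following hold for all irrational $\alpha$, all $n\ge1$ and all $1\le p\le\infty$, with constants depending only on the law of $X_1$.

(a) Under (S), $\ \mathbb EW_p(n)\asymp K_p(a)$.

(b) In general, $\ (\mathbb EW_p(n)^2)^{1/2}\lesssim K_p(b)\lesssim\max_{n\le n'\le2n}\mathbb EW_p(n')$.

Moreover, if (D) holds with $\beta\gamma\le2$, then $\mathbb EW_p(n)\asymp K_p(b)$, with constants that may also depend on $\alpha$.

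**Corollary 2.** Assume (D). The following hold for large $n$, uniformly in $1\le p\le\infty$.

1. If $\beta\gamma<2$, then $\mathbb EW_p(n)\asymp n^{-1/2}$.
2. If $\beta\gamma=2$, then
$$\mathbb EW_p(n)\asymp n^{-1/2}K_p\big((c_k)_{q_k\le\sqrt n}\big),\qquad c_k=\frac{\sqrt{v_k}}{q_k\theta_k^\beta}.$$
   - For $\beta=2$, this is $\asymp\sqrt{\min(p,\log n)\log n/n}$.
   - For $\beta<2$, it is $\lesssim\sqrt{\min(p,\log\log n)\log\log n/n}$. This order is attained when (S) holds and $q_{k+1}\asymp q_k^\gamma$.
   - If $\mathbb EX_1^2<\infty$ and $\mathbb EX_1\ne0$, it is $\asymp n^{-1/2}$.
3. If $\beta\gamma>2$, then $0<\limsup n^{1/(\beta\gamma)}\mathbb EW_p(n)<\infty$.

**Theorem 3.** Assume (D) with $\beta\gamma=2$. Suppose that $\Sigma_n^2:=2\sum_{1\le m\le\sqrt n}\omega_m\to\infty$, which is automatic under (S). Then for $1\le p<\infty$,
$$\sqrt n\,W_p(n)/\Sigma_n\to\kappa_p\quad\text{in }L^1,$$
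where $\kappa_p$ is the $L^p$ norm of a standard Gaussian. Also $n\mathbb EW_2(n)^2\sim\Sigma_n^2$.

In Borda's setting this gives $\mathbb EW_p(n)\sim\kappa_p\sqrt{c_1(\alpha)\log n/(n\,\mathbb EX_1^2)}$ for every finite $p$.

Let $\psi(x)=\frac12-\{x\}$ and $F_n=\psi*\mu_n$, so that $F_n(x)-F_n(0)=\mu_n((0,x])-x$. Put $\tau_k=q_{k+1}^{\beta/2}/q_k$.

**Theorem 4.** Suppose $\sum_k\tau_k<\infty$, as is the case under (D) with $\beta\gamma<2$. Then $\sqrt nF_n$ converges in law in $D[0,1]$ to the continuous process
$$\Xi(x)=\sum_{m\ge1}\sqrt{2\omega_m}\,(g_m\cos2\pi mx+g_m'\sin2\pi mx),$$
where $g_m,g_m'$ are independent standard Gaussians.

Almost surely, $\sqrt{n/(2\log\log n)}\,F_n$ is relatively compact in the uniform norm. Its limit set $\mathcal B$ consists of the same series with real coefficients satisfying $\sum(g_m^2+g_m'^2)\le1$.

Conversely, if (S) holds and $\sum\tau_k=\infty$, then $\sqrt nD_n$ is not tight.

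**Theorem 5.** (a) If $\mathbb EX_1=0$, $\mathbb EX_1^2<\infty$ and $\alpha$ is badly approximable, then almost surely
$$0<\limsup_{n\to\infty}\frac{\sqrt n\,D_n}{\log n}<\infty.$$
(b) If (S) holds, $\beta<2$ and $q_{k+1}\asymp q_k^{2/\beta}$, then almost surely $\limsup\sqrt nD_n/\log\log n>0$.

Theorem 4 solves the problem stated in [Bo]. With Theorem 5(b), it also answers the question in [BB1]: the logarithm can be dropped for $\gamma<2/\beta$, but not in general for $\gamma=2/\beta$.

Two limitations remain. If $\beta=1$ and (S) fails, then for general $\alpha$ the lower bound in Theorem 1 is proved only for some $n'\in[n,2n]$. We also do not identify a critical constant for $p=\infty$.

The proofs use the Gordin–Lifšic martingale decomposition, a residue-class splitting of frequencies as in [BB1], and Riesz products, following Sidon and Halász. The functional $K_p$ comes from the work of Montgomery-Smith and Hitczenko on Rademacher sums. The key step is Lemma 6, which controls the quadratic variation of the martingale by $F_n$ itself.

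## 2. Tools

In §§2–4, constants depend only on the law of $X_1$ unless stated otherwise. Write $e(x)=e^{2\pi ix}$ and $F=F_n$. For a random function $U$ on $\mathbb T$, put $[U]_r=(\mathbb E\|U\|_r^r)^{1/r}$. Let $\sigma=[F]_2$.

The function $F$ has mean zero, and $\hat F(m)=\hat\mu_n(m)/(2\pi im)$. Graham [G] proved that $W_p(n)=\inf_{y\in\mathbb R}\|F-y\|_p$ for $1\le p\le\infty$. Hence $\sigma^2=\mathbb EW_2(n)^2$ and
$$\tfrac12\|F\|_p\le W_p(n)\le\|F\|_p,\qquad W_1(n)\ge\frac{|\hat\mu_n(m)|}{4\pi|m|}.\tag{1}$$

By Vaaler's theorem [V], for every $H>0$ there are real trigonometric polynomials $f^\pm=\sum_{0<|m|<H}f^\pm_me(mx)$ with
$$f^--\frac1{2H}\le\psi\le f^++\frac1{2H},\qquad|f_m^\pm-\hat\psi(m)|\le\frac1{2H}.\tag{2}$$
In particular $|f_m^\pm|\le1/|m|$.

Let $G$ be the terminal value of a real martingale started at $0$, with increments bounded by $d$ and predictable quadratic variation $\langle G\rangle$. By [P, Theorem 4.1], with $C$ absolute,
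$$\|G\|_{L^r}\le C\big(\sqrt r\,\|\langle G\rangle^{1/2}\|_{L^r}+rd\big),\qquad r\ge2.\tag{3}$$

Our normalization and (H) give $|1-\lambda_m|\asymp\|m\alpha\|^\beta$. Also $0<v(m)\le2|1-\lambda_m|$ for $m\ne0$. Since $2v(m)=\mathbb E|e(m\alpha(X_1-X_2))-1|^2$, the function $\sqrt v$ is subadditive.

**Lemma 6.** Let $f=\sum_{0<|m|\le H}f_me(mx)$ be real, and put
$$V=\sum_m\frac{|f_m|^2v(m)}{n|1-\lambda_m|^2},\qquad B=\sum_m\frac{|f_m|}{n|1-\lambda_m|}.$$
Then $|f*\mu_n(x)-G(x)|\le2B$, where $G(x)$ is the terminal value of a martingale with increments at most $2B$, depending linearly on $f$. We have $[G]_2^2=V$ and
$$[\langle G\rangle-V]_r\le4\pi HV[F]_r\qquad(r\ge1),\tag{4}$$
$$[f*\mu_n]_r\lesssim\sqrt{rV}\,(1+H[F]_{r/2})^{1/2}+rB\qquad(r\ge2).\tag{5}$$

*Proof.* Let $Pg(x)=\mathbb Eg(x-Y_1)$ and $g=\sum_m f_me(mx)/(n(1-\lambda_m))$. Then $g-Pg=f/n$ and $\|g\|_\infty\le B$. With $Y_0=0$,
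$$f*\mu_n(x)=G(x)+Pg(x)-Pg(x-Y_n),\qquad G(x)=\sum_{j=1}^n\big(g(x-Y_j)-Pg(x-Y_{j-1})\big).$$
We have $\langle G\rangle(x)=\sum_{j=0}^{n-1}\Gamma(x-Y_j)$, where $\Gamma=P(g^2)-(Pg)^2$. This is a nonnegative trigonometric polynomial of degree at most $2H$ and integral $V/n$. In particular $[G]_2^2=V$. Bernstein's inequality gives $\|\Gamma'\|_1\le4\pi HV/n$.

The vector $(Y_0,\dots,Y_{n-1})$ has the law of $(Y_j-Y_1)_{j=1}^n$. So $\langle G\rangle$ has the law of a random translate of $n\Gamma*\mu_n=V+n\Gamma'*F$. Young's inequality proves (4). For (5), apply (3) at each $x$, integrate, and use (4) with exponent $r/2$. ∎

**Lemma 7.** For $m\ne0$, write $\lambda=\lambda_m$ and $v=v(m)$. Then
$$\|\hat\mu_n(m)\|_{L^2}\le\min\Big\{1,\frac{2+\sqrt{nv}}{n|1-\lambda|}\Big\}\lesssim\min\{1,(n|1-\lambda|)^{-1/2}\},\tag{6}$$
$$\mathbb E|\hat\mu_n(m)|\gtrsim\frac{\min\{nv,\sqrt{nv}\}}{n|1-\lambda|},\tag{7}$$
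$$\max_{n\le n'\le2n}\mathbb E|\hat\mu_{n'}(m)|\gtrsim\min\Big\{1,\frac1{n|1-\lambda|}\Big\}.\tag{8}$$

*Proof.* Put $\zeta_j=e(-mY_j)$ and $T_n=\sum_{j=1}^n\zeta_j=n\hat\mu_n(m)$. Then
$$(1-\lambda)T_n=\mathcal M_n+\lambda(1-\zeta_n),\qquad\mathcal M_n=\sum_{j=1}^n(\zeta_j-\lambda\zeta_{j-1}).\tag{9}$$
The martingale $\mathcal M_n$ has increments bounded by $2$, each of conditional variance $v$. This gives (6).

By (3), $\|\mathcal M_n\|_{L^4}\lesssim\sqrt{nv}+1$. Hölder's inequality then gives $\mathbb E|\mathcal M_n|\gtrsim\sqrt{nv}$ for $nv\ge1$. This proves (7) when $nv$ exceeds a large constant. Otherwise use
$$\mathbb E|T_n|\ge|\mathbb E(T_n/\zeta_1)|=\frac{|1-\lambda^n|}{|1-\lambda|}\ge\frac{1-e^{-nv/2}}{|1-\lambda|}.$$

For (8), take $\ell=\min\{n,\lceil1/|1-\lambda|\rceil\}$. Since $|1-\lambda^j|\le j|1-\lambda|$,
$$\mathbb E|T_{n+\ell}-T_n|=\mathbb E|T_\ell|\ge\Big|\sum_{j=0}^{\ell-1}\lambda^j\Big|\ge\ell/2.\qquad∎$$

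**Lemma 8.** If $\beta\ne1$, then (S) holds. In all cases $1-|\varphi(t)|^2\gtrsim|t|^{2\beta}$ near $0$.

*Proof.* The upper bound in (S) follows from (H). Write $X=X_1$ and fix $x_0$ in its support. For small $t>0$,
$$1-|\varphi(t)|^2=\mathbb E\big(1-\cos t(X_1-X_2)\big)\gtrsim t^2\,\mathbb E[(X-x_0)^2;|X|\le1/t].$$
This is $\gtrsim t^2$, which settles $\beta=1$ and $\beta=2$.

For other $\beta$, it suffices to prove that $\Phi(T):=\mathbb E[X^2;|X|\le T]\gtrsim T^{2-\beta}$ for large $T$. The standard truncation inequality and (H) give $\mathbb P(|X|>T)\lesssim T^{-\beta}$.

If $\beta>1$, then $X$ is integrable and $\mathbb EX=0$. Splitting at $|X|=T$ gives, for fixed $A$ and large $T$,
$$A^\beta T^{-\beta}\lesssim|1-\varphi(A/T)|\lesssim A^2T^{-2}\Phi(T)+AT^{-\beta}.$$
Taking $A$ large proves the claim.

If $\beta<1$, splitting at $\delta T$ and $T$ gives
$$A^\beta T^{-\beta}\lesssim A\delta^{1-\beta}T^{-\beta}+A\delta^{-1}T^{-2}\Phi(T)+T^{-\beta}.$$
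Take $A$ large and then $\delta$ small. ∎

We use the standard continued fraction facts
$$\frac1{2q_{k+1}}<\theta_k<\frac1{q_{k+1}},\qquad q_{k+2}\ge2q_k,\qquad\theta_{k+2}\le\theta_k/2,$$
and $\|m\alpha\|\ge\theta_k$ for $0<|m|<q_{k+1}$.

Fix a small $\theta_*>0$ such that the bound of Lemma 8, and (S) if it holds, are valid for $|t|\le2\pi\theta_*$. Let $k_0$ be the first index with $\theta_k\le\theta_*$. Then $q_{k_0}\le1/\theta_*$, and the definitions give
$$b_k\lesssim a_k\le\tau_kn^{-1/2},\qquad b_{k_0}\gtrsim n^{-1/2},\qquad\sum_{k<k_0}a_k\lesssim n^{-1/2}.\tag{10}$$
Under (S), also $a_k\asymp b_k$ for $k\ge k_0$. Hence $K_p(a)\asymp K_p(b)$ in that case.

## 3. The upper bound in Theorem 1

For $M=2^j$, $j\ge0$, let $k=k(j)$ be the largest index with $q_k\le4M$. We split the frequencies $M\le|m|<2M$ into symmetric sets.

Let $\alpha_k$ be the convergent with denominator $q_k$. Since $\theta_k<1/(4M)$, we have $|m\alpha-m\alpha_k|<1/(2q_k)$ on this range.

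*Non-multiples of $q_k$.* These fall into the sets
$$\Lambda_\delta=\{M\le|m|<2M:\ \delta\le\|m\alpha_k\|<2\delta\},\qquad\delta=2^i/q_k\le1/2,\quad i\ge0.$$
On $\Lambda_\delta$ we have $\|m\alpha\|\asymp\delta$. The sumset $\Lambda_\delta+\Lambda_\delta$ meets $O(\delta q_k)$ residue classes modulo $q_k$, each in $O(M/q_k)$ points. So it has $O(M\delta)$ elements. Note that $M\delta\ge1/4$.

*Multiples of $q_k$.* These form a set $\Lambda_*$. If it is nonempty, then $R:=M/q_k>1/2$ and $|\Lambda_*+\Lambda_*|\lesssim R$. On $\Lambda_*$ we have $\|m\alpha\|=|m|\theta_k/q_k\asymp R\theta_k$.

**Lemma 9.** Let $A\ge1$ and $H\le A\sqrt n$, and suppose $\bar b_k\le Ab_k$ whenever $q_k<H$. Let $f$ be either polynomial in (2), and let $u_j$ be the part of $f*\mu_n$ with frequencies $2^j\le|m|<2^{j+1}$. Put $Z=(1+H\sigma)^{1/2}$. Then, for some $\varepsilon=\varepsilon(\beta)>0$,
$$(\mathbb E\|u_j\|_\infty^2)^{1/2}\lesssim_AZ(x_j+y_j),$$
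where $x_j=2^{-\varepsilon j}n^{-1/2}$ and $y_j=(2^j/q_{k(j)})^{-\varepsilon}b_{k(j)}$.

*Proof.* We may assume $M=2^j<H$. If $k<k_0$, then $M\lesssim1$ and $\|m\alpha\|>\theta_*$ on the block, so (6) suffices. Assume $k\ge k_0$.

Let $\Lambda$ be a symmetric subset of the block with $|\Lambda+\Lambda|\lesssim N$, on which $|1-\lambda_m|\gtrsim\eta$ and $v(m)\lesssim v$. Let $u$ be the corresponding part of $u_j$. The spectrum of $u^2$ lies in $\Lambda+\Lambda$, so Cauchy–Schwarz gives $\|u\|_\infty\lesssim N^{1/4}\|u\|_4$. By (5) with $r=4$,
$$(\mathbb E\|u\|_\infty^2)^{1/2}\lesssim Z\,\frac{N^{3/4}\sqrt{nv}+N^{5/4}}{nM\eta}.\tag{11}$$
Summing (6) instead gives
$$(\mathbb E\|u\|_\infty^2)^{1/2}\lesssim\frac{N(1+\sqrt{nv})}{nM\eta}.\tag{12}$$

For $\Lambda_\delta$, take $N=M\delta$ and $\eta=v=\delta^\beta$. Then $nv\ge n\delta^2\gtrsim_AN^2\gtrsim N$. So the right side of (11) is
$$\lesssim_AZn^{-1/2}\delta^{1-\beta/2}(M\delta)^{-1/4}.$$
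If $\beta<2$, the sum over $\delta$ is $\lesssim_A Zn^{-1/2}M^{-\varepsilon}$ for $\varepsilon\le(2-\beta)/8$. If $\beta=2$, it is $\lesssim_A Zn^{-1/2}(M/q_k)^{-1/4}$. This suffices, because in that case $b_k\asymp a_k\ge\min\{1/q_k,n^{-1/2}\}\gtrsim_An^{-1/2}$.

The set $\Lambda_*$ contributes only if $q_k<H$, and then $\bar b_k\le Ab_k$. Take $N=R$ and $\eta=(R\theta_k)^\beta$.

- If $\beta=1$, subadditivity of $\sqrt v$ allows $v=R^2v_k$, and (11) gives $O(ZR^{-1/4}\bar b_k)$.
- If $\beta\ne1$, (S) allows $v=R^\beta v_k$, and (12) gives $O(R^{-\beta/2}\bar b_k)$. ∎

We need two elementary inequalities. First, for every set $J$ and $1\le p<\infty$,
$$\Big\|\sum_{j\in J}u_j\Big\|_p\lesssim\sqrt p\,\Big(\sum_{j\in J}\|u_j\|_\infty^2\Big)^{1/2}.\tag{13}$$
This is Azuma's argument. We may suppose that all $j\in J$ have the same parity. Then every nonempty product of distinct $u_j$ has integral zero, by inspection of the frequencies. The inequality $e^{tu}\le\cosh(th)+(u/h)\sinh(th)$ for $|u|\le h$ therefore gives $\int\exp(t\sum u_j)\le\exp(\frac{t^2}2\sum\|u_j\|_\infty^2)$. This implies (13).

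Second, if $\mathcal T$ indexes the $\lfloor p\rfloor$ largest $b_k$, then
$$\sum_{k\in\mathcal T}b_k+\sqrt p\,s\le3K_p(b),\qquad s=\Big(\sum_{k\notin\mathcal T}b_k^2\Big)^{1/2}.\tag{14}$$
The first sum is at most $K_p(b)$. If $\sqrt p\,b_k\le s$ for all $k\notin\mathcal T$, test with $t_k=\sqrt p\,b_k/s$ outside $\mathcal T$. Otherwise $\sqrt p\,s<p\max_{k\notin\mathcal T}b_k\le2\sum_{\mathcal T}b_k$.

Now choose $H=1/\|b\|_2$. By (10), $H\lesssim\sqrt n$. If $q_k<H$, then $b_k<1/q_k$, so $b_k=\bar b_k$. Thus Lemma 9 applies. Since $2^j/q_{k(j)}\ge1/4$, we have $\sum_{j:k(j)=k}y_j\lesssim b_k$.

Apply (13) to those $j$ with $k(j)\notin\mathcal T$ and $y_j>x_j$, and the triangle inequality to the others. For $p=\infty$, use only the triangle inequality. With (2), (10) and (14), this gives
$$(\mathbb E\|F\|_p^2)^{1/2}\lesssim(1+H\sigma)^{1/2}K_p(b).$$
For $p=2$ this says $H\sigma\lesssim(1+H\sigma)^{1/2}$. Hence $H\sigma\lesssim1$, and
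$$(\mathbb E\|F\|_p^2)^{1/2}\lesssim K_p(b)\qquad(1\le p\le\infty).\tag{15}$$

## 4. The lower bound in Theorem 1

Let $\mathcal G=\{k:nv_k\ge1\}$, which is a finite set. Since $v_k\lesssim\theta_k^\beta$, the definition of $b_k$ and (7) give
$$b_k\asymp\frac{\sqrt{v_k/n}}{q_k\theta_k^\beta}\lesssim\mathbb E|\hat F(q_k)|\qquad(k\in\mathcal G).\tag{16}$$

**Lemma 10.** For $2\le p\le\infty$, we have $\mathbb E\|F\|_p\gtrsim K_p(b\mathbf 1_{\mathcal G})$.

*Proof.* Fix a large even constant $L$, and put $\rho=2^{-L/2}\le1/4$. It suffices to treat the elements $k_1<k_2<\cdots$ of $\mathcal G$ in one residue class modulo $L$. Write $Q_i=q_{k_i}$ and $\Theta_i=\theta_{k_i}$. Then $Q_i\le\rho Q_{i+1}$ and $\Theta_{i+1}\le\rho\Theta_i$.

Let $0\le t_i\le1$ with $\sum t_i^2\le p$. Write $\hat F(Q_i)=z_i|\hat F(Q_i)|$ with $|z_i|=1$, and form the random Riesz product
$$\mathcal R(x)=\prod_i\big(1+t_i\operatorname{Re}(z_ie(Q_ix))\big).$$
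Its frequencies $m=\sum s_iQ_i$, with $s_i\in\{0,\pm1\}$, have unique such representations. Thus $\|\mathcal R\|_1=1$ and $\|\mathcal R\|_2^2=\prod(1+t_i^2/2)\le e^{p/2}$. By interpolation, $\|\mathcal R\|_{p'}\le e^{1/2}$, where $p'$ is the conjugate exponent. Therefore
$$e^{1/2}\|F\|_p\ge\int F\mathcal R\ge\sum_it_i|\hat F(Q_i)|-{\sum_m}'|\hat F(m)||\hat{\mathcal R}(m)|.$$
The primed sum runs over those $m$ for which $I=\{i:s_i\ne0\}$ has at least two elements.

For such $m$, put $u=\min I$ and $w=\max I$. Then
$$|m|\ge Q_w/2,\qquad\|m\alpha\|\ge\Theta_u/2,\qquad\sqrt{v(m)}\le\sum_{i\in I}\sqrt{v_{k_i}}.$$
Also $|\hat{\mathcal R}(m)|\le\min_{i\in I}t_i$ deterministically. By (6) and (16),
$$\mathbb E|\hat F(m)||\hat{\mathcal R}(m)|\lesssim\sum_{i\in I}t_i\frac{\sqrt{v_{k_i}/n}}{Q_w\Theta_u^\beta}\lesssim\sum_{i\in I}t_ib_{k_i}\,\rho^{w-i}\rho^{\beta(i-u)}.$$
At most $3^{w-u+1}$ frequencies have given $u<w$. So the primed sum has expectation at most
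$$C\sum_it_ib_{k_i}\sum_{\substack{l,l'\ge0\\l+l'>0}}(3\rho)^l(3\rho^\beta)^{l'},$$
with $C$ independent of $L$. The inner sum tends to $0$ as $L\to\infty$. By (16), the main term has expectation $\gtrsim\sum t_ib_{k_i}$. Choose $L$ large and take the supremum over $(t_i)$. ∎

Consequently, for $p\ge2$,
$$K_p(b)\lesssim\mathbb EW_p(n)+\Delta,\qquad\Delta=\sum_{k\notin\mathcal G}b_k.$$
It remains to bound $\Delta$.

*Suppose (S) holds.* By (1) and (7), $\mathbb EW_1(n)\gtrsim b_k$ for every $k\ge k_0$. Let $k^*$ be the first index $k\ge k_0$ outside $\mathcal G$. Then $b_{k^*}\asymp1/q_{k^*}$, and (10) gives
$$\Delta\lesssim n^{-1/2}+1/q_{k^*}\lesssim b_{k_0}+b_{k^*}\lesssim\mathbb EW_1(n).$$

*Suppose (S) fails.* Then $\beta=1$. Put $d_k=q_k^{-1}\min\{1,q_{k+1}/n\}$. We have $d_k\le b_k$ and $\Delta\lesssim\sum d_k$.

The terms with $q_{k+1}>n$ sum to at most a constant times the first of them. There are $O(\log2n)$ other terms, and their ratios $q_{k+1}/q_k$ have product at most $n$. At most three of these ratios exceed $n^{1/4}$, and the remaining terms contribute $O(n^{-3/4}\log2n)$. By (10), (7), (8) and (1),
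$$\Delta\lesssim\max_kb_k\lesssim\max_{n\le n'\le2n}\mathbb EW_1(n').$$
If (D) holds with $\gamma\le2$, then $d_k\lesssim_\alpha\min\{1/q_k,q_k/n\}$. Hence $\Delta\lesssim_\alpha n^{-1/2}\lesssim_\alpha\mathbb EW_1(n)$, by (7) with $m=1$.

This proves all the lower bounds for $p\ge2$. For $p<2$, use
$$\mathbb E\|F_{n'}\|_2\le(\mathbb E\|F_{n'}\|_1)^{1/3}(\mathbb E\|F_{n'}\|_4)^{2/3}.$$
Since $b_k$ is nonincreasing in $n$, (15) gives $\mathbb E\|F_{n'}\|_4\lesssim\|b\|_2$ for $n'\ge n$. So each lower bound for $p=2$ passes to $p=1$. Theorem 1 follows. ∎

From now on, constants may depend on $\alpha$.

**Proof of Corollary 2.** Condition (D) says that $0<\limsup q_{k+1}/q_k^\gamma<\infty$. In particular $\tau_k\lesssim q_k^{\beta\gamma/2-1}$. Part 1 now follows from (10).

For part 3,
$$\|b\|_1\lesssim\sum_k\min\{1/q_k,\ q_k^{\beta\gamma/2-1}n^{-1/2}\}\lesssim n^{-1/(\beta\gamma)}.$$
For the lower bound, take $k$ with $q_{k+1}\asymp q_k^\gamma$ and $n=\lfloor\theta_k^{-\beta}\rfloor$. Then $b_k=1/q_k\asymp n^{-1/(\beta\gamma)}$, and Theorem 1(b) applies.

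Now let $\beta\gamma=2$. The $b_k$ with $q_k>\sqrt n$ sum to $O(n^{-1/2})$. If $q_k\le\sqrt n$, then $n\theta_k^\beta\gtrsim1$, so
$$b_k\asymp\bar b_k=c_kn^{-1/2}+O(q_k/n).$$
The error terms are nonnegative and sum to $O(n^{-1/2})$. Since $c_0>0$, the general formula follows.

For the special cases, note that a sequence of $L$ ones has $K_p=\sqrt{L\min(p,L)}$.

- If $\beta=2$, then $c_k\asymp1$, and there are $\asymp\log n$ indices.
- If $\beta<2$, fix $1<\gamma'<\gamma$. We have $c_k\lesssim\tau_k\lesssim1$. The $\tau_k$ with $q_{k+1}\le q_k^{\gamma'}$ are summable, and only $O(\log\log n)$ other indices have $q_k\le\sqrt n$. If (S) holds and $q_{k+1}\asymp q_k^\gamma$, there are $\asymp\log\log n$ indices, all with $c_k\asymp1$.
- With finite variance and nonzero mean, $\beta=1$ and $v_k\lesssim\theta_k^2$. So $c_k\lesssim1/q_k$ is summable. ∎

## 5. The critical case

Assume (D) with $\beta\gamma=2$, so that $\theta_k^{-\beta}\lesssim q_k^2$. The decomposition in §3 gives
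$$\sum_{M\le|m|<2M}\frac1{|1-\lambda_m|}\lesssim\sum_\delta M\delta^{1-\beta}+\frac M{q_k}\theta_k^{-\beta}\lesssim Mq_k\lesssim M^2.\tag{17}$$
In particular, each dyadic block contributes $O(1)$ to $\sum\omega_m$. In Lemma 6, if $|f_m|\le1/|m|$ and $H\ge1$, then
$$V\lesssim\frac{\log2H}n,\qquad B\lesssim\frac Hn.\tag{18}$$

**Proof of Theorem 3.** Under (S), $\omega_{q_k}\asymp\tau_k^2$ does not tend to zero, so $\Sigma_n\to\infty$.

*Step 1: reduction to a martingale.* Put $H=\sqrt n/\Sigma_n^2$, which tends to infinity because $\Sigma_n^2\lesssim\log n$. Apply Lemma 6 to the Fourier partial sum $f$ of $\psi$ over $|m|\le H$. By (17),
$$nV=\Sigma_n^2-O(\log\Sigma_n)\sim\Sigma_n^2.$$

In any interval of positive integers of length at most $\sqrt n$, let $m_0$ minimize $\|m\alpha\|$. Every other $m$ in the interval satisfies $\|m\alpha\|\ge\frac12\|(m-m_0)\alpha\|$. By (17), the sum of $\min\{n,|1-\lambda_m|^{-1}\}$ over the interval is $O(n)$.

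Use this on the intervals $(i\sqrt n,(i+1)\sqrt n]$ for $i\ge1$, and use (17) on $(H,\sqrt n]$. Together with (6), this gives
$$n[F-f*\mu_n]_2^2\lesssim\sum_{m>H}\frac{\min\{n,|1-\lambda_m|^{-1}\}}{m^2}\lesssim1+\log\Sigma_n.$$
Also $B=o(\sqrt V)$ by (18). Therefore
$$[F-G]_2=o(\sqrt V),\qquad\sigma^2\sim V\sim\Sigma_n^2/n,\qquad H\sigma\to0.$$

*Step 2: a two-point CLT.* Let $x,z$ be independent uniform points of $\mathbb T$, independent of the walk. Fix $s,t\in\mathbb R$. Then $sG(x)+tG(x+z)$ is the martingale associated with $sf+tf(\cdot+z)$. Its parameter $V$ is
$$V_z=(s^2+t^2)V+2st\,C(z),\qquad C(z)=\frac2n\sum_{1\le m\le H}\omega_m\cos2\pi mz.$$
We have $|C|\le V$. Since $\omega_m\lesssim1$, we also have $\|C\|_2^2\lesssim V/n=o(V^2)$.

By (4) and $H\sigma\to0$, the predictable quadratic variation divided by $V$ tends to $s^2+t^2$ in probability. The increments are uniformly $o(\sqrt V)$. By the martingale CLT [HH, Chapter 3], $(F(x),F(x+z))/\sigma$ converges in law to a pair of independent standard Gaussians.

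*Step 3: conclusion.* Let $\nu_n$ be the random distribution of $F/\sigma$ under Lebesgue measure. For bounded continuous $h$, Step 2 shows that the mean of $\int h\,d\nu_n$ tends to the Gaussian integral of $h$, and that its variance tends to zero. So $\nu_n$ converges weakly in probability to the standard Gaussian law.

By Theorem 1, $\|F\|_{p+1}/\sigma$ is bounded in $L^2$. Hence the convergence also holds in probability in the $p$-Wasserstein metric on $\mathbb R$.

The functional $\nu\mapsto\inf_y(\int|u-y|^p\,d\nu(u))^{1/p}$ is $1$-Lipschitz in that metric. It equals $W_p(n)/\sigma$ at $\nu_n$ and $\kappa_p$ at the Gaussian law. Thus $W_p(n)/\sigma\to\kappa_p$ in probability. Boundedness in $L^2$ gives convergence in $L^1$. ∎

**Proof of Theorem 5.** Under (S), for any irrational $\alpha$, Theorem 1 and the Paley–Zygmund inequality give
$$\mathbb P(D_n\ge\tfrac12\mathbb ED_n)\ge c>0.\tag{19}$$
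By Corollary 2, $\sqrt n\,\mathbb ED_n$ has order $\log n$ in case (a) and $\log\log n$ in case (b). So each limsup is positive with positive probability.

As in [WZ], a zero-one law finishes the lower bounds. Deleting the first $i$ points changes $nD_n$ by at most $i$, and discrepancy is rotation invariant. Thus each limsup is measurable with respect to the tail $\sigma$-field of $(X_j)$, and is almost surely constant.

For the upper bound in (a), take $r=2\log4n$ and $H=\sqrt n/r$. By (2), (5) and (18),
$$[F]_r\lesssim\frac1H+\frac r{\sqrt n}(1+H[F]_r)^{1/2}+\frac{rH}n.$$
Multiplying by $H$ shows that $H[F]_r\lesssim1$. Markov's inequality gives
$$\mathbb P\big(\|F\|_r>e[F]_r\big)\le e^{-r}=(4n)^{-2}.$$
By Borel–Cantelli, $\|F\|_r=O(\log n/\sqrt n)$ almost surely.

Finally, let $h=\|F\|_\infty$. Since $F(x)+x$ is nondecreasing, $|F|\ge h/2$ on an open arc of length $h/2$. Since $F$ has a jump of size at least $1/n$, we have $h\ge1/(2n)$. Hence $\|F\|_r\ge(h/2)^{1+1/r}\gtrsim h\ge D_n/2$. ∎

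## 6. The subcritical limit theorems

The next lemma turns a bound in expectation into an almost sure bound. It uses the classical arguments of Ottaviani and Hoffmann-Jørgensen.

**Lemma 11.** Let $h$ be a bounded càdlàg function on $\mathbb T$, and put $U_{i,j}=\|\sum_{i<l\le j}h(\cdot-Y_l)\|_\infty$. If $\limsup\mathbb EU_{0,n}/\sqrt n<A$, then almost surely
$$\limsup\frac{U_{0,n}}{\sqrt{n\log\log n}}\le CA,$$
with $C$ absolute.

*Proof.* By rotation invariance, $U_{i,j}$ depends only on $X_{i+1},\dots,X_j$ and has the law of $U_{0,j-i}$. Put $U_L^*=\max_{j\le L}U_{0,j}$. For large $L$, both $\|h\|_\infty$ and $\max_{j\le L}\mathbb EU_{0,j}$ are at most $A\sqrt L$.

Stop when $U_{0,j}$ first exceeds $8A\sqrt L$. Since $U_{0,L}\ge U_{0,j}-U_{j,L}$, independence and Markov's inequality give
$$\tfrac34\,\mathbb P(U_L^*>8A\sqrt L)\le\mathbb P(U_{0,L}>4A\sqrt L)\le\tfrac14.$$
Restart at each successive such stopping time. The overshoot is at most $A\sqrt L$, so $\mathbb P(U_L^*>9iA\sqrt L)\le3^{-i}$ for $i\ge1$. Thus $\mathbb E\exp(U_L^*/(9A\sqrt L))\le e^{C_1}$ with $C_1$ absolute.

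Now $U_{\ell L}^*$ is at most a sum of $\ell$ independent copies of $U_L^*$. Hence
$$\mathbb P\big(U^*_{\ell L}>9(C_1+2)A\ell\sqrt L\big)\le e^{-2\ell}.$$
Take $\ell=\lceil\log i\rceil$ and $L=\lceil2^i/\ell\rceil$, and apply Borel–Cantelli. ∎

**Proof of Theorem 4.** Let $\Pi_J$ be the Fourier projection onto $|m|<2^J$.

*Step 1: high frequencies.* We claim that
$$\lim_{J\to\infty}\limsup_{n\to\infty}\sqrt n\,\mathbb E\|F_n-\Pi_JF_n\|_\infty=0.\tag{20}$$
Fix $A\ge1$ and use (2) with $H=A\sqrt n$. By (10) and (15), $\sigma\lesssim n^{-1/2}$, so $Z\lesssim_A1$.

Since $(\tau_k)$ is bounded, $q_k<H$ implies $n\theta_k^\beta\gtrsim_A1$, and therefore $\bar b_k\lesssim_Ab_k$. Lemma 9 and (10) now give
$$\sqrt n\,\mathbb E\|u_j\|_\infty\lesssim_A\chi_j:=2^{-\varepsilon j}+(2^j/q_{k(j)})^{-\varepsilon}\tau_{k(j)}.$$
The sequence $(\chi_j)$ is summable and does not depend on $n$.

For fixed $J$, (2) and (6) show that $\mathbb E\|\Pi_J((f^\pm-\psi)*\mu_n)\|_\infty=o(n^{-1/2})$. So the limsup in (20) is at most $1/(2A)+C_A\sum_{j\ge J}\chi_j$. Let $J\to\infty$ and then $A\to\infty$.

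*Step 2: low frequencies.* Let $h$ be a nonzero real trigonometric polynomial of mean zero. Then $\int F_nh=f*\mu_n(0)$, where $f_m=\overline{\hat h(m)}/(2\pi im)$. By the proof of Lemma 6, $n\int F_nh$ differs by $O(1)$ from a martingale indexed by $n$ with bounded increments.

By (9) and the martingale strong law, $\hat\mu_n(m)\to0$ almost surely for $m\ne0$. So the predictable quadratic variation of this martingale is almost surely asymptotic to $ns_h^2$, where
$$s_h^2=\sum_{m\ne0}\omega_m|\hat h(m)|^2>0.$$
The martingale CLT and Stout's martingale LIL [St] give
$$\sqrt n\int F_nh\Rightarrow N(0,s_h^2),\qquad\limsup_n\int\xi_nh=s_h\quad\text{a.s.},\tag{21}$$
where $\xi_n=\sqrt{n/(2\log\log n)}\,F_n$.

*Step 3: the CLT.* By (21), $\sqrt n\,\Pi_JF_n$ converges in law to the partial sum $\Pi_J\Xi$. By (20) and Fatou's lemma, these partial sums are Cauchy in $L^1(\Omega;C(\mathbb T))$. So $\Xi$ is continuous, and (20) gives $\sqrt nF_n\Rightarrow\Xi$.

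*Step 4: the LIL.* Apply (21) to a countable dense set of $h$. Almost surely, for every $J$, the sequence $\Pi_J\xi_n$ is bounded. Its limit set lies in the ellipsoid $\Pi_J\mathcal B$ and contains the boundary of that ellipsoid. Projecting from level $J+1$, as in Finkelstein's argument, shows that the limit set is all of $\Pi_J\mathcal B$.

Apply Lemma 11 to $\psi-\Pi_J\psi$. By (20), there are numbers $\varepsilon_J\to0$ such that almost surely
$$\limsup_n\|\xi_n-\Pi_J\xi_n\|_\infty\le\varepsilon_J.$$
Passing to limit points gives $\|(\Pi_{J'}-\Pi_J)h\|_\infty\le\varepsilon_J+\varepsilon_{J'}$ for all $h\in\mathcal B$. Thus $\Pi_Jh\to h$ in the uniform norm, uniformly over $\mathcal B$. It follows that $(\xi_n)$ is relatively compact with limit set $\mathcal B$.

*Step 5: necessity.* Under (S), Theorem 1 gives
$$\sqrt n\,\mathbb ED_n\asymp\sum_k\min\{\sqrt n/q_k,\tau_k\}.$$
If $\sum\tau_k=\infty$, this tends to infinity. By (19), $\sqrt nD_n$ is then not tight. ∎
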